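\documentclass[journal]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\rank}{{\rm rank}}

\begin{document}
\title{A direct proof that Shannon entropy characterizes correlated trumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
M\"uller and Pastena showed that Shannon entropy and rank decide which probability distributions can be converted into each other by bistochastic maps, if the maps may correlate auxiliary systems while preserving their marginals. We give a short elementary proof of this theorem. The auxiliary distribution is given by a single formula, and majorization is checked from its definition, without R\'enyi entropies, the Klimesh--Turgut criterion, or typicality. Two auxiliary systems are enough, and for a fixed target of full rank the logarithm of their size is at most of the order of the inverse entropy gap.
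\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{mong} the ways to compare the disorder of two probability distributions $p,q\in\R^m$, majorization is one of the most demanding~\cite{MarshallOlkin}. One writes
\[
   p\succ q
\]
if some bistochastic matrix sends $p$ to $q$. This implies $H(p)\leq H(q)$ for the Shannon entropy $H$, but the converse is far from true. The gap narrows, without closing, if one may borrow a \emph{catalyst} $r$ and ask only for $p\otimes r\succ q\otimes r$. The resulting relation is called \emph{trumping}~\cite{JonathanPlenio,Klimesh,Turgut}.

Motivated by thermodynamics, M\"uller and Pastena~\cite{MuellerPastena} allowed several catalysts, which start out independent and may end up correlated. They say that $p$ \emph{c-trumps} $q$ if
\begin{equation}
   p\otimes\left(r_1\otimes\ldots\otimes r_k\right)\succ q\otimes r_{1,\ldots,k}
   \label{eqCTrumping}
\end{equation}
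for some joint distribution $r_{1,\ldots,k}$ with marginals $r_1,\ldots,r_k$. Their main theorem says that, apart from a condition on the number of zeros, Shannon entropy alone governs this relation.

The purpose of this paper is to prove that theorem by a direct calculation. Majorization compares the weights that two distributions can place on $\ell$ entries. Suppose that the first $x$ entries of a catalyst $r$ have weight $\log x$, up to constants. If we view $p\otimes r$ as a matrix and take $p_a\ell$ entries from its $a$-th row, then we collect the weight
\[
   \sum_a p_a\log(p_a\ell)=\log\ell-H(p).
\]
For such a catalyst, Shannon entropy therefore shows up in the partial sums themselves. A finite catalyst can follow the logarithm only on a bounded interval, but it turns out to be enough to continue the logarithm by its tangents at the two endpoints.

Section~\ref{SecMainResults} states the results and compares the argument with earlier ones. Section~\ref{SecProofMain} contains the complete proof of the theorem. In Section~\ref{SecProofSize} we read off a bound on the size of the catalysts, and Section~\ref{SecConclusions} concludes.

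\section{Main results and their context}
\label{SecMainResults}
All distributions have finitely many entries, and logarithms are natural. For a distribution $x\in\R^d$, let $x^\downarrow$ be its non-increasing rearrangement, $\rank(x)$ the number of its non-zero entries, and $H(x):=-\sum_i x_i\log x_i$, with $0\log 0:=0$. In terms of the partial sums $S_\ell(x):=\sum_{i=1}^\ell x_i^\downarrow$, majorization of distributions $x,y\in\R^d$ reads~\cite{MarshallOlkin}
\begin{equation}
   x\succ y\quad\Leftrightarrow\quad S_\ell(x)\geq S_\ell(y)\mbox{ for }\ell=0,\ldots,d.
   \label{eqDefMaj}
\end{equation}

We will prove the following.
\begin{theorem}[\cite{MuellerPastena,Mueller}]
\label{TheMain}
For probability distributions $p,q\in\R^m$ with $p^\downarrow\neq q^\downarrow$, the following are equivalent:
\begin{itemize}
\item[(i)] relation~(\ref{eqCTrumping}) holds for some $k\in\N_0$ and some $k$-partite distribution $r_{1,\ldots,k}$;
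\item[(ii)] $\rank(p)\leq\rank(q)$ and $H(p)<H(q)$.
\end{itemize}
In this case, (i) holds with any prescribed $k\geq 2$.
\end{theorem}

With $k=3$, this is~\cite[Theorem 1]{MuellerPastena}. The case $k=2$ was left open there and was settled by M\"uller~\cite[Theorem 4]{Mueller}. The difficulty lies in (ii)$\Rightarrow$(i), for which we know of two earlier methods; see also Table~\ref{TableProofs}.

\begin{table*}
\centering
\caption{Proofs of the implication (ii)$\Rightarrow$(i) in Theorem~\ref{TheMain}.}
\label{TableProofs}
\begin{tabular}{|c|c|c|c|}
\hline
proof & $k$ & auxiliary distribution & tools\\
\hline
\hline
M\"uller and Pastena~\cite{MuellerPastena} & $3$ & two successive extensions of $q$, & estimates of all R\'enyi entropies,\\
 & & and a trumping catalyst & Dini's theorem, Klimesh--Turgut criterion\\
\hline
M\"uller~\cite{Mueller} & $2$ & one extension of $q$, & estimates of all R\'enyi entropies,\\
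 & & and a trumping catalyst & Klimesh--Turgut criterion\\
\hline
via Wilming~\cite{Wilming21,Wilming22} & $2$ & stages of a many-copy protocol, & uniform typicality, convex geometry,\\
 & & controlled by a clock & cyclic catalyst construction\\
\hline
this paper & $2$ & formula~(\ref{eqQ}) & concavity\\
\hline
\end{tabular}
\end{table*}

The first method~\cite{MuellerPastena,Mueller} rests on the theorem of Klimesh~\cite{Klimesh} and Turgut~\cite{Turgut}, which characterizes trumping by a continuum of entropy inequalities. One builds a correlated extension of $q$, verifies all these inequalities, and then obtains a further catalyst from that theorem, whose own proof is long.

The second method passes through many copies, and gives the simplest earlier proof that we know. It has three stages. Typicality shows that a high tensor power of $p$ majorizes an approximation of the same power of $q$. A convexity argument of Wilming~\cite{Wilming22}, applied to a whole neighborhood of $q$, makes the single-copy marginals exact. Finally, the many-copy transition is turned into a catalytic one by the cyclic construction of Duan et al.~\cite{Duan}, as adapted to correlated catalysts by Shiraishi and Sagawa~\cite{ShiraishiSagawa} and Wilming~\cite{Wilming21}; see~\cite{Ao} for a recent general account.

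The proof below needs neither a criterion for trumping nor any of these three stages. It uses one copy of $p$, one explicit matrix, and two estimates of partial sums. As a by-product, the auxiliary distribution depends on $p$ only through an upper bound on $H(p)$, and its size is easy to control.
\begin{corollary}
\label{CorSize}
For every distribution $q\in\R^m$ of rank $m$, there is a constant $C$ with the following property. For each $\delta\in(0,1]$, there is a bipartite distribution $r_{1,2}$ with $r_1=q$, $r_2\in\R^N$ and $\log N\leq C/\delta$, such that
\[
   p\otimes r_1\otimes r_2\succ q\otimes r_{1,2}
\]
for all distributions $p\in\R^m$ with $H(p)\leq H(q)-\delta$.
\end{corollary}

For comparison, in the general estimates for the many-copy method~\cite{Wilming22,FiniteSize}, the number of copies, and with it $\log N$, carries a factor $\delta^{-2}$.

Several ingredients are borrowed. Catalysts with entries proportional to $1/j$, and hence with logarithmic partial sums, are the \emph{embezzling} distributions of van Dam and Hayden~\cite{vanDam}; there the catalyst is returned only approximately. From~\cite{MuellerPastena} we take the ideas of splitting a small uniform part off $q$ and of using a spare copy of $q$ as a catalyst. The intermediate goal, that $p\otimes r$ majorizes a distribution with marginals $q$ and $r$, is that of~\cite[Theorem 3]{Mueller}. The proof of (i)$\Rightarrow$(ii) follows~\cite{MuellerPastena}, except that equality of entropies is excluded by strict Schur concavity, as in~\cite{Wilming22}. What is new, to our knowledge, is the distribution~(\ref{eqQ}) and its analysis in Lemma~\ref{LemMain}. No result of these papers is assumed below.

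\section{Proof of Theorem~\ref{TheMain}}
\label{SecProofMain}
Two properties of the partial sums of a distribution $x$ will be used. Any collection of at most $\ell$ entries of $x$ has weight at most $S_\ell(x)$. Moreover, the sequence $\ell\mapsto S_\ell(x)$ is concave, because its increments $x_\ell^\downarrow$ do not increase. We write bipartite distributions as matrices, so that the marginals are the vectors of row sums and of column sums.

Given integers $n\geq 2$ and $K\geq 1$, put
\[
   N:=nK,\qquad Z:=m+\log n,
\]
and define
\[
   f(x):=\begin{cases}
      x/K & \mbox{if }0\leq x\leq K,\\
      1+\log(x/K) & \mbox{if }K\leq x\leq N,\\
      \log n+x/N & \mbox{if }x\geq N.
   \end{cases}
\]
The outer pieces are the tangents to the middle piece at $K$ and at $N$. Hence $f$ is increasing and concave, and
\begin{equation}
   f(x)\geq 1+\log(x/K)\qquad\mbox{for all }x>0.
   \label{eqTangent}
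\end{equation}
To a distribution $s\in\R^m$ without zeros, we associate the $m\times N$ matrix
\begin{equation}
   Q_{ij}:=\frac{s_i}{Z}\left[f\left(\frac{j}{s_i}\right)-f\left(\frac{j-1}{s_i}\right)\right].
   \label{eqQ}
\end{equation}
Its entries are positive, and by concavity of $f$ they do not increase along any row. Since $f(0)=0$, the first $t$ entries of row $i$ add up to
\begin{equation}
   \sum_{j=1}^t Q_{ij}=\frac{s_i}{Z}\,f\left(\frac{t}{s_i}\right)\qquad(0\leq t\leq N).
   \label{eqPartialRow}
\end{equation}
For $t=N$, the argument $N/s_i$ lies in the third piece of $f$, so
\begin{equation}
   \sum_{j=1}^N Q_{ij}=\frac{s_i\log n+1}{m+\log n}.
   \label{eqRow}
\end{equation}
These row sums add up to one, so $Q$ is a probability distribution. Only one lemma about it is needed.

\begin{lemma}
\label{LemMain}
Let $p,s\in\R^m$ be distributions such that $s$ has no zeros and $\theta:=e^{H(p)-H(s)}<1$. Let $n\geq 2$ and $K\geq m/(1-\theta)$ be integers, and let $r\in\R^N$ be the vector of column sums of the matrix $Q$ in~(\ref{eqQ}). Then
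\[
   p\otimes r\succ Q.
\]
\end{lemma}
\begin{IEEEproof}
By~(\ref{eqDefMaj}), it is enough to show that
\begin{equation}
   S_\ell(Q)\leq\frac{f(\ell)}{Z}\leq S_\ell(p\otimes r)\qquad(\ell=0,\ldots,mN).
   \label{eqSandwich}
\end{equation}

For the first inequality, choose $\ell$ largest entries of $Q$, and let $t_i$ of them lie in row $i$. The rows are non-increasing, so~(\ref{eqPartialRow}) and Jensen's inequality give
\[
   Z\,S_\ell(Q)\leq\sum_i s_i\,f\left(\frac{t_i}{s_i}\right)\leq f\Big(\sum_i t_i\Big)=f(\ell).
\]

For the second inequality, assume first that $K\leq\ell\leq N$. Let $a$ run over the indices with $p_a>0$, and select the first
\[
   \ell_a:=\lceil\theta p_a\ell\rceil\leq\ell\leq N
\]
entries of row $a$ of $p\otimes r$. The number of selected entries is at most $\theta\ell+m\leq\ell$, because $\ell\geq K\geq m/(1-\theta)$. Using~(\ref{eqPartialRow}), and then~(\ref{eqTangent}) together with $\ell_a\geq\theta p_a\ell$, we find
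\begin{align*}
   Z\,S_\ell(p\otimes r)&\geq Z\sum_a p_a\sum_{j=1}^{\ell_a}r_j
   =\sum_{a,i}p_a s_i\,f\left(\frac{\ell_a}{s_i}\right)\\
   &\geq\sum_{a,i}p_a s_i\left(1+\log\frac{\theta p_a\ell}{K s_i}\right)\\
   &=1+\log\frac{\ell}{K}+\log\theta-H(p)+H(s)\\
   &=f(\ell).
\end{align*}

Thus $D(\ell):=Z\,S_\ell(p\otimes r)-f(\ell)$ is non-negative for $K\leq\ell\leq N$. Also $D(0)=0$, and $D(mN)=0$ since $f(mN)=Z$. On each of the two remaining ranges, $0\leq\ell\leq K$ and $N\leq\ell\leq mN$, the function $f$ is affine. On each of them, $D$ is therefore a concave sequence which is non-negative at both ends, and hence throughout. This proves~(\ref{eqSandwich}).
\end{IEEEproof}

For the implication (i)$\Rightarrow$(ii), we will use two textbook properties of Shannon entropy. It is \emph{strictly Schur concave}: $x\succ y$ implies $H(x)\leq H(y)$, with equality only if $x^\downarrow=y^\downarrow$~\cite{MarshallOlkin}. It is also \emph{subadditive}: $H(r_{1,\ldots,k})\leq\sum_i H(r_i)$, with equality if and only if $r_{1,\ldots,k}$ is the product of its marginals~\cite{CoverThomas}. We can now prove Theorem~\ref{TheMain}.

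\begin{IEEEproof}
Assume (i), and abbreviate~(\ref{eqCTrumping}) as $p\otimes u\succ q\otimes v$, where $u:=r_1\otimes\ldots\otimes r_k$ and $v:=r_{1,\ldots,k}$. Taking $\ell=\rank(y)$ in~(\ref{eqDefMaj}) shows that $x\succ y$ implies $\rank(x)\leq\rank(y)$. As the support of $v$ is contained in that of $u$, we get
\[
   \rank(p)\,\rank(u)\leq\rank(q\otimes v)\leq\rank(q)\,\rank(u),
\]
which is the rank condition. Similarly,
\[
   H(p)+H(u)\leq H(q)+H(v)\leq H(q)+H(u),
\]
so $H(p)\leq H(q)$. Suppose that $H(p)=H(q)$. Then both inequalities are equalities, which forces $v=u$ and $(p\otimes u)^\downarrow=(q\otimes u)^\downarrow$. Summing the $t$-th powers of the entries and dividing by $\sum_j u_j^t>0$ gives $\sum_i p_i^t=\sum_i q_i^t$ for $t=1,\ldots,m$. By Newton's identities, the polynomials $\prod_i(X-p_i)$ and $\prod_i(X-q_i)$ coincide, contrary to $p^\downarrow\neq q^\downarrow$. This proves (ii).

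Now assume (ii). Majorization is unaffected by permuting entries, and by adding or deleting the same number of zeros on both sides. We may thus sort $p$ and $q$ and delete their last $m-\rank(q)$ entries, which vanish for both. In other words, we may assume that $q$ has no zeros. For $n\geq 2$, set
\begin{equation}
   s_i:=q_i+\frac{mq_i-1}{\log n}.
   \label{eqS}
\end{equation}
Then $\sum_i s_i=1$, and $s\to q$ as $n\to\infty$. Fix $n$ so large that all $s_i$ are positive and $H(s)>H(p)$, and take $K$, $Q$ and $r$ as in Lemma~\ref{LemMain}. Since $s_i\log n+1=(m+\log n)q_i$, equation~(\ref{eqRow}) shows that the marginals of $r_{1,2}:=Q$ are exactly $r_1=q$ and $r_2=r$.

If $x\succ y$, then $z\otimes x\succ z\otimes y$ for every distribution $z$, because the Kronecker product of an identity matrix with a bistochastic matrix is bistochastic. Lemma~\ref{LemMain} therefore gives $q\otimes p\otimes r\succ q\otimes Q$. Exchanging the first two factors on the left only permutes entries, and yields
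\[
   p\otimes r_1\otimes r_2\succ q\otimes r_{1,2}.
\]
This is (i) with $k=2$. For $k=3$, or any larger $k$, tensor both sides with the same $k-2$ arbitrary distributions.
\end{IEEEproof}

\section{Proof of Corollary~\ref{CorSize}}
\label{SecProofSize}
\begin{IEEEproof}
We only have to specify $n$ and $K$ in the preceding proof. Since $q$ has no zeros, $H$ is Lipschitz continuous near $q$. Hence there is a constant $c\geq 1$, depending only on $q$, such that whenever $\log n\geq c$, the vector $s$ in~(\ref{eqS}) has positive entries and satisfies $H(s)\geq H(q)-c/\log n$. Choose
\[
   n:=\lceil e^{2c/\delta}\rceil,\qquad K:=\lceil 4m/\delta\rceil.
\]
This fixes $Q$ without reference to $p$, and $H(s)\geq H(q)-\delta/2$. If $H(p)\leq H(q)-\delta$, then
\[
   \theta=e^{H(p)-H(s)}\leq e^{-\delta/2}\leq 1-\delta/4.
\]
So $K\geq m/(1-\theta)$, Lemma~\ref{LemMain} applies, and $r_{1,2}:=Q$ satisfies the required relation as before. Finally,
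\[
   \log N=\log n+\log K\leq\frac{2c}{\delta}+1+\frac{4m}{\delta},
\]
and we can take $C:=2c+4m+1$.
\end{IEEEproof}

\section{Conclusions}
\label{SecConclusions}
The characterization of c-trumping by entropy and rank follows from placing one explicit concave function between two sequences of partial sums, as in~(\ref{eqSandwich}). On the logarithmic piece of this function, the comparison reduces to an inequality between two Shannon entropies. On the two linear pieces, it follows from concavity. No error has to be repaired afterwards: the catalyst $r$ is defined as a marginal of the final distribution, and the other marginal is made equal to $q$ by solving a linear equation.

The earlier methods keep their value for statements that go beyond Theorem~\ref{TheMain}. The correlations can be made arbitrarily weak~\cite{Mueller}; alternatively, the bistochastic map can be replaced by a permutation~\cite{Wilming22}. We have not addressed these refinements, and we do not know whether the order $1/\delta$ in Corollary~\ref{CorSize} is optimal.

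\end{document}
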